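\documentclass[11pt]{amsart}
\usepackage[top=2.7cm,left=2.8cm,right=2.8cm,bottom=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cO{\mathcal{O}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CH{\mathrm{CH}}
\newcommand\cris{\mathrm{cris}}
\newcommand\alg{\mathrm{alg}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}

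\begin{document}

\title[Supersingularity of symplectic varieties]{Supersingularity of symplectic varieties is not detected by the second cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Li conjectured that a simply connected symplectic variety in positive characteristic with supersingular second cohomology is supersingular in every degree, has a motive of supersingular abelian type, and has Chow groups governed by supersingular abelian varieties. We disprove these three statements in characteristics $3$, $5$ and $7$, in every even dimension at least $6$. In characteristic $7$ one counterexample is a sixfold with $\rho=b_2=4$. So the failure persists when the characteristic exceeds the dimension and all classes of degree two are algebraic.

The examples are built from simply connected threefolds carrying a closed $1$-form and a closed $2$-form whose product vanishes nowhere. Such threefolds cannot exist in characteristic zero. We obtain them as compactified Jacobians of explicit pencils of curves of genus two. The resulting symplectic varieties are not irreducible, and they do not lift to holomorphic symplectic varieties.
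\end{abstract}

\maketitle

\section{Introduction}

This paper examines how much of a symplectic variety in positive characteristic is controlled by its second cohomology.

\subsection{Supersingular K3 surfaces}
Let $S$ be a K3 surface over an algebraically closed field of characteristic $p>0$, and suppose that all slopes of $H^2_{\cris}(S)$ equal $1$. Then $S$ has Picard number $22$ and its rational Chow motive is a sum of Tate motives; see \cite[\S\,1.1]{FL} for the history. Artin, Shioda and Rudakov--\v{S}afarevi\v{c} conjectured that $S$ is unirational. Zou \cite{Zou} recently proved this for Artin invariant at most $9$. For Artin invariant $10$ and odd $p$ it is open in general.

\subsection{Symplectic varieties}
Fu and Li \cite{FL} proposed an extension of this picture to higher dimensions. Following \cite[Definition 3.1]{FL}, a smooth connected projective variety $X$ is \emph{symplectic} if its \'etale fundamental group is trivial and it has a closed, everywhere non-degenerate $2$-form. It is \emph{irreducible} symplectic if in addition $h^0(\Omega^2_X)=1$. One calls $X$
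\begin{itemize}
\item \emph{$2^{nd}$-Artin supersingular} if all slopes of $H^2_{\cris}(X)$ equal $1$;
\item \emph{$2^{nd}$-Shioda supersingular} if $\rho(X)=b_2(X)$;
\item \emph{fully Artin supersingular} if, for every $i$, all slopes of $H^i_{\cris}(X)$ equal $i/2$.
\end{itemize}
\emph{Full Shioda supersingularity} \cite[\S\,2.2]{FL} is a cycle-theoretic strengthening of the last condition. The program of \cite{FL} consists of two conjectures.

\begin{conjA}[Fu--Li]
Every $2^{nd}$-Artin supersingular symplectic variety
\begin{itemize}
\item is fully Shioda supersingular \textup{(equivalence conjecture)};
\item is unirational, and in particular rationally chain connected \textup{(unirationality and RCC conjectures)};
\item has a rational Chow motive which is a summand of that of a supersingular abelian variety \textup{(supersingular abelian motive conjecture)}.
\end{itemize}
\end{conjA}

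The second one, the \emph{supersingular Bloch--Beilinson--Beauville conjecture}, describes the Chow ring of such a variety $X$. We only need the following part of its item $(ii)$.

\begin{conjB}[Fu--Li]
For each $i$, the group $\CH^i(X)_{\alg}$ has a surjective regular homomorphism to a supersingular abelian variety of dimension $\frac12 b_{2i-1}(X)$.
\end{conjB}

The assertions on cohomology and cycles are proved in \cite{FL} for most smooth moduli spaces of sheaves on K3 surfaces and for their analogues of Kummer type. Fu--Li--Zou \cite{FLZ} treat O'Grady's six-dimensional construction. Fu--Huang--Li \cite{FHL} prove the motivic assertion for irreducible symplectic varieties of dimension less than $p$ with a suitable lift of known deformation type, apart from three cases of maximal Artin invariant.

\subsection{Main results}
Our first result shows that both conjectures are false.

\begin{theorem}\label{main1}
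Let $p\in\{3,5,7\}$ and $n\geq 3$. There is a symplectic variety $X$ of dimension $2n$ over $\overline{\FF}_p$ with the following properties.
\begin{enumerate}[$(i)$]
\item $X$ is $2^{nd}$-Artin supersingular. If $p=7$, then moreover $\rho(X)=b_2(X)$, and this number is $4$ when $n=3$.
\item $H^3_{\cris}(X)$ has a slope at most $1$. Hence the equivalence conjecture and the supersingular abelian motive conjecture fail for $X$.
\item Conjecture B fails for $X$ in codimension $2$.
\item $X$ has no smooth projective lift to characteristic zero whose geometric generic fiber is symplectic.
\end{enumerate}
\end{theorem}

For $n=3$ we take $X=Y\times Y$, where $Y$ is given by our second result.

\begin{theorem}\label{main2}
Let $p\in\{3,5,7\}$. There is a smooth projective, geometrically simply connected threefold $Y$ over $\FF_p$ such that:
\begin{enumerate}[$(i)$]
\item $Y$ carries a closed $1$-form $\eta$ and a closed $2$-form $\omega$ with $\eta\wedge\omega$ nowhere zero;
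\item all slopes of $H^2_{\cris}(Y)$ equal $1$, and $\rho(Y)=b_2(Y)=2$ if $p=7$;
\item $H^3_{\cris}(Y)$ has a slope at most $1$.
\end{enumerate}
\end{theorem}

The threefold $Y$ is the compactified Jacobian of a pencil of curves of genus two whose Hodge bundle is $\cO_{\PP^1}\oplus\cO_{\PP^1}(2)$. Over the complex numbers, the trivial summand would come from a constant elliptic factor of the Jacobians. We exhibit pencils in characteristics $3$, $5$ and $7$ with this Hodge bundle and with irreducible monodromy. The trivial summand then produces a vector field, a $1$-form and a non-reduced Picard scheme. The last of these forces $H^2$ to be supersingular, while a short point count shows that $H^3$ is not.

Several earlier constructions are related to ours. Srivastava \cite{Sri} showed that Hilbert schemes of supersingular Enriques surfaces, in characteristic $2$, are symplectic without being irreducible. Calabi--Yau threefolds with exotic torsion were studied by Lam \cite{Lam}, in connection with the decomposition theorem of Patakfalvi--Zdanowicz \cite{PZ}. Closest to our setting is the work of Addington--Bragg \cite{AB}, who reduce modulo $3$ one of the threefolds fibered in abelian surfaces of Gross--Popescu \cite{GP}. Those threefolds, which include the Horrocks--Mumford quintics, suggested the numerical invariants of our pencils, but the proofs do not use them. The passage from $Y$ to $Y\times Y$ is a standard device of cosymplectic geometry.

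The results have two limitations. We do not decide the unirationality and RCC conjectures. Also, our varieties have $h^0(\Omega^2_X)\geq3$, so they do not contradict the narrower version of the conjectures stated for irreducible symplectic varieties in \cite{FHL}. They show that some restriction of this kind is necessary.

\medskip
\noindent\textbf{Conventions:} The prime $p$ is odd, $k=\overline{\FF}_p$, and $\ell$ is a prime different from $p$. For a variety over $\FF_p$, cohomology groups, fundamental groups and Picard numbers are those of its base change to $k$. By \cite{KM}, the slopes of a smooth projective variety over $\FF_q$ are the valuations, normalized by $v(q)=1$, of the Frobenius eigenvalues on its $\ell$-adic cohomology.

\section{Generalities on cosymplectic threefolds and supersingularity}

We isolate three facts that do not depend on the construction of $Y$.

\subsection{From threefolds to symplectic sixfolds}

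\begin{definition}
A \emph{cosymplectic structure} on a smooth threefold is a pair of a closed $1$-form $\eta$ and a closed $2$-form $\omega$ such that $\eta\wedge\omega$ vanishes nowhere.
\end{definition}

\begin{lemma}\label{lem:product}
If $Y$ is a simply connected smooth projective threefold over $k$ with a cosymplectic structure, then $Y\times Y$ is symplectic.
\end{lemma}
\begin{proof}
The product is simply connected. We have $T_Y=\ker\eta\oplus\ker\omega$. Here $\omega$ is non-degenerate on the plane $\ker\eta$, and $\eta$ is non-zero on the line $\ker\omega$. The closed form
\[
\mathrm{pr}_1^*\omega+\mathrm{pr}_2^*\omega+\mathrm{pr}_1^*\eta\wedge \mathrm{pr}_2^*\eta
\]
therefore makes each tangent space an orthogonal sum of three symplectic planes.
\end{proof}

\subsection{Supersingularity via a non-reduced Picard scheme}
The following argument is the familiar one for non-classical Enriques surfaces. We refer to \cite[Chapter II]{Ill} for Witt vector cohomology.

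\begin{lemma}\label{lem:H2}
Let $Y$ be a smooth projective variety over $k$ with $b_1(Y)=0$ and $h^1(\cO_Y)=h^2(\cO_Y)=1$. Then all slopes of $H^2_{\cris}(Y)$ equal $1$.
\end{lemma}
\begin{proof}
The module $H^1(Y,W\cO_Y)$ is free of rank at most $b_1(Y)$, so it vanishes. With $M=H^2(Y,W\cO_Y)$ we get an exact sequence
\[
0\to H^1(Y,\cO_Y)\to M\xrightarrow{V}M\to H^2(Y,\cO_Y).
\]
Thus each $V^jM/V^{j+1}M$ has length at most one. The module $M$ is $V$-adically separated. If all these quotients were non-zero, $V$ would be injective on the associated graded module, hence on $M$, which is not the case. So $V^jM=V^{j+1}M$ for some $j$. Then $V^jM=0$ and $M$ has finite length.

Since $M[1/p]$ is the part of $H^2_{\cris}(Y)[1/p]$ of slope less than $1$, all slopes are at least $1$. They are symmetric about $1$ by the Weil conjectures.
\end{proof}

\subsection{The third cohomology and algebraic cycles}

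\begin{lemma}\label{lem:cycles}
Let $X$ be a smooth projective variety over $k$. Suppose there is a surjective regular homomorphism $\nu\colon\CH^2(X)_{\alg}\to A(k)$, where $A$ is a supersingular abelian variety of dimension $g=\frac12b_3(X)$. Then all slopes of $H^3_{\cris}(X)$ equal $3/2$.
\end{lemma}
\begin{proof}
By \cite[\S\,1.6]{Mur}, there is a cycle $\Gamma\in\CH^2(A\times X)$ such that $\nu\circ\Gamma_*$ is a non-zero multiple of the Albanese map on zero-cycles of degree zero. By Roitman's theorem, $\Gamma_*$ has finite kernel on the $\ell$-primary torsion of $\CH_0(A)$.

Bloch's maps $\CH^i(-)\{\ell\}\to H^{2i-1}(-,\QQ_\ell/\ZZ_\ell(i))$ commute with correspondences and are bijective for zero-cycles \cite{Blo}. They are injective for $i=2$ by \cite{MS}. Passing to Tate modules, we find that
\[
\Gamma_*\colon H^{2g-1}(A,\QQ_\ell(g))\to H^3(X,\QQ_\ell(2))
\]
is injective, hence bijective. All the data are defined over a finite field, and the lemma follows by comparing Frobenius eigenvalues.
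\end{proof}

\section{Compactified Jacobians of pencils of genus two}

\subsection{Admissible pencils}
Fix $d\in\{0,1,2\}$. Consider binary forms $a_0,\dots,a_6,w,m$ over $\FF_p$, with $w$ and $m$ non-zero, of degrees
\[
\deg a_i=d+2i,\qquad \deg w=d+4,\qquad \deg m=12-2d.
\]
We write them as polynomials in an affine coordinate $u$ on $\PP^1$, so that a drop in degree means a zero at $\infty$. Put $F=\sum_i a_iz^{6-i}$ and consider the family of curves
\begin{equation}\label{eq:pencil}
y^2=w(u)F(u,z).
\end{equation}
Near $u=\infty$ we use the coordinates
\begin{equation}\label{eq:chart}
u'=1/u,\qquad z'=z/u^2,\qquad y'=y/u^{d+8}.
\end{equation}

\begin{definition}\label{def:adm}
The pencil \eqref{eq:pencil} is \emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(P1)] The discriminant $\disc F$ of the binary sextic $F$ is not identically zero.
\item[(P2)] The form $m$ is squarefree, is prime to $w$, and divides $a_5$ and $a_6$.
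\item[(P3)] At each zero $s$ of $w$ we have $a_0(s)\neq0$, and $F$ lies in the ideal $(Q,w)^3$ of $\cO_{\PP^1,s}[z]$ for some monic quadratic $Q$ with separable reduction.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:pencil}
An admissible pencil has the following properties.
\begin{enumerate}[$(i)$]
\item The fibers over $\{wm\neq0\}$ are smooth. The fibers over $\{m=0\}$ are integral with a single node, at which the total space is regular.
\item At each zero of $w$ the Jacobian has good reduction. Geometrically, the reduction is the product of the two elliptic curves \eqref{eq:elliptic} below.
\item The Hodge bundle of the resulting semi-abelian scheme over $\PP^1$ is $\cO\oplus\cO(2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work over $k$. Let $R$ be the completed local ring at a zero of $w$, and let $z_1,z_2\in R$ be the roots of $Q$. By (P3) we have $F\equiv a_0Q^3 \pmod w$. Moreover, for $j\leq3$ the coefficient of $(z-z_i)^j$ in $F$ is divisible by $w^{3-j}$. Hence
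\[
F(z_i+wx)=w^3G_i(x),\qquad G_i\in R[x],
\]
and the reduction $\overline G_i$ has degree exactly three. The six roots of $F$ are thus $z_i+wx_{ij}$ with $i\in\{1,2\}$ and $j\in\{1,2,3\}$, where the $x_{ij}$ are integral over $R$ and reduce to the roots of $\overline G_i$. Up to a unit of $R$,
\begin{equation}\label{eq:disc}
\disc F=w^{12}\prod_{i}\prod_{j<j'}(x_{ij}-x_{ij'})^2 .
\end{equation}
So $w^{12}$ divides $\disc F$. The form $m$ divides it too, because $z=0$ is a multiple root of $F$ at each zero of $m$.

The discriminant of a sextic has degree $10$ and weight $30$ in the coefficients. Therefore $\disc F$ is a form of degree
\[
10d+60=12(d+4)+(12-2d).
\]
By (P1) and (P2), it is a non-zero constant times $w^{12}m$.

At a simple zero of the discriminant the sextic has one double root and four simple roots. Near the double root, the family is formally $y^2=x^2-\varpi$ with $\varpi$ a uniformizer. This proves $(i)$.

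By \eqref{eq:disc}, the cubics $\overline G_i$ are separable. The substitution $z=z_i+wx$, $y=w^2y_i$ gives a smooth affine $R$-model $y_i^2=G_i(x)$ of the generic fiber, with special fiber
\begin{equation}\label{eq:elliptic}
E_i\colon\quad y_i^2=\overline G_i(x).
\end{equation}
These two models define different valuations. Since $E_1$ and $E_2$ are not rational, both occur as components of the minimal regular model. The N\'eron model of the Jacobian thus has abelian rank two \cite[Chapter 9]{BLR}, so it is an abelian scheme. By \cite[Theorem 2.4]{DM} the curve has a stable model over $R$, and its special fiber must be $E_1\cup E_2$. This proves $(ii)$.

For $(iii)$, consider the relative differentials
\[
\theta_0=\frac{wz\,dz}{y},\qquad \theta_1=\frac{w\,dz}{y}.
\]
They form a basis of the Hodge bundle at the finite points where $w\neq0$. At a zero of $w$, on the $i$-th model,
\[
\theta_0-z_j\theta_1=(z_i-z_j+wx)\,\frac{dx}{y_i}.
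\]
So $\theta_0-z_1\theta_1$ and $\theta_0-z_2\theta_1$ are sections of the dualizing sheaf of the stable model. Each restricts to a non-zero form on one of the two components and to zero on the other. Hence $\theta_0,\theta_1$ is a basis there as well. Finally, \eqref{eq:chart} gives $\theta_0=\theta_0'$ and $\theta_1=u^{-2}\theta_1'$.
\end{proof}

\subsection{The associated threefold}
Fix an admissible pencil. Put $U=\{m\neq0\}$ and $B=\{w\neq0\}$; these open sets cover $\PP^1$. Over $U$ the Jacobian extends to a principally polarized abelian scheme. Over $B$, equation \eqref{eq:pencil} defines a flat projective family $\cC\to B$ of integral curves. Its compactified Jacobian $\overline J$ is flat and projective over $B$, with integral fibers (see \cite[\S\,2]{EGK}). Gluing the two over $U\cap B$ gives a proper morphism
\[
\pi\colon Y\to\PP^1
\]
defined over $\FF_p$. The semi-abelian scheme $\cA$ of Proposition \ref{prop:pencil} is open in $Y$, and its complement is a union of curves.

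\begin{proposition}\label{prop:Y}
The threefold $Y$ is smooth and projective, with trivial canonical bundle. We have $h^1(\cO_Y)=h^2(\cO_Y)=1$, and $H^1(Y,\cO_Y)$ injects into $H^1(Y_u,\cO_{Y_u})$ for every $u\in U(k)$.
\end{proposition}
\begin{proof}
Let $J^1$ be the scheme of line bundles of degree one on the fibers of $\cC\to B$. The Abel map
\[
\cC\times_BJ^1\to\overline J,\qquad (x,L)\mapsto I_x\otimes L,
\]
is smooth because the fibers are Gorenstein \cite{EGK0}. It is surjective because each fiber has at most one node. Since $\cC$ is smooth, so is $\overline J$, and hence so is $Y$.

Extend a relatively ample line bundle from $\overline J$ to $Y$. On an abelian scheme over a connected base, a line bundle that is ample on one fiber is ample on all of them. So the extension is $\pi$-ample and $Y$ is projective.

The relative canonical bundle of $\cA$ is the pull-back of the determinant $\cO(2)$ of the Hodge bundle. Hence the canonical bundle is trivial on $\cA$, and therefore on $Y$.

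Over $B$, the autoduality theorem for integral curves with double points \cite[(2.1)]{EGK} identifies $\Pic^0_{Y/\PP^1}$ with $\cA$. Over $U$, the principal polarization extends this identification. Taking Lie algebras gives
\[
R^1\pi_*\cO_Y\simeq\Lie\cA\simeq\cO\oplus\cO(-2).
\]
As $\pi_*\cO_Y=\cO$, the space $H^1(Y,\cO_Y)$ is spanned by a nowhere vanishing section of this bundle. The formation of $R^1\pi_*\cO_Y$ commutes with base change over $U$, whence the injectivity. Serre duality gives $h^2(\cO_Y)=1$.
\end{proof}

\subsection{Conditions on the rational fibers}\label{subsect:conditions}
Let $j\colon U\to\PP^1$ be the inclusion, and let $\mathcal V$ be the local system $R^1\pi_*\QQ_\ell$ on $U$. For $u\in\PP^1(\FF_p)$, write $t_i(u)$ for the trace of Frobenius on the stalk of $j_*\bigwedge^i\mathcal V$ at $u$. If $u\in U(\FF_p)$, the Weil polynomial of the abelian surface $Y_u$ is $T^2R_u(T+p/T)$, where
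\[
R_u(x)=x^2-t_1(u)x+t_2(u)-2p .
\]
In the rest of this section we assume the following.
\begin{enumerate}
\item[(F1)] Some fiber $Y_u$ with $u\in U(\FF_p)$ is supersingular.
\item[(F2)] For some $u\in U(\FF_p)$ we have $p\nmid t_1(u)$ and $p\mid t_2(u)$, and $R_u$ is irreducible over $\QQ$.
\item[(F3)] For every $\ell\neq p$, the polynomials $R_u$ with $u\in U(\FF_p)$ have no common root in $\overline{\FF}_\ell$.
\item[(F4)] $\sum_{u\in\PP^1(\FF_p)}t_2(u)\not\equiv p\pmod{p^2}$.
\end{enumerate}
The two divisibility conditions in (F2) say that this fiber has $p$-rank one.

\subsection{Differential forms and the fundamental group}

\begin{proposition}\label{prop:cosymp}
Frobenius acts as zero on $H^1(Y,\cO_Y)$, and $Y$ has a cosymplectic structure.
\end{proposition}
\begin{proof}
Choose generators $\varepsilon$ of $H^1(Y,\cO_Y)$ and $\xi$ of $H^0(\PP^1,\Lie\cA)$, both defined over $\FF_p$. Frobenius sends $\varepsilon$ to $c\varepsilon$, and $\xi^{[p]}=c'\xi$, for constants $c$ and $c'$. On a supersingular abelian surface, Frobenius is nilpotent on $H^1(\cO)$ and the $p$-th power map is nilpotent on the Lie algebra. Both $\varepsilon$ and $\xi$ are non-zero on the fiber given by (F1). Hence $c=c'=0$.

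Let $B^1_Y\subset\Omega^1_Y$ be the sheaf of locally exact forms. By the exact sequence
\[
0\to\cO_Y\xrightarrow{\ f\mapsto f^p\ }\cO_Y\xrightarrow{\ d\ }B^1_Y\to0,
\]
the class $\varepsilon$ is the boundary of a form $\eta\in H^0(Y,B^1_Y)$. This form is closed. We regard $\xi$ as an invariant vertical vector field on $\cA$. It extends to $Y$, since $Y\smallsetminus\cA$ has codimension two. The function $\eta(\xi)$ is constant, and we claim that it is non-zero.

Let $A$ be the fiber of $p$-rank one given by (F2). The form $\eta|_A$ is non-zero, because its boundary is $\varepsilon|_A\neq0$. It is killed by the Cartier operator $\mathsf C$. Since $A$ has positive $p$-rank, there is a non-zero $\zeta\in\Lie A$ with $\zeta^{[p]}=\zeta$. As $\xi^{[p]}=0$, the vectors $\xi$ and $\zeta$ form a basis of $\Lie A$. The function $\eta|_A(\zeta)$ is constant, so Cartier's formula gives
\[
0=\big((\mathsf C\eta|_A)(\zeta)\big)^p=\eta|_A(\zeta^{[p]})-\zeta^{p-1}\big(\eta|_A(\zeta)\big)=\eta|_A(\zeta).
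\]
It follows that $\eta(\xi)\neq0$.

Let $\Omega$ be a nowhere vanishing $3$-form on $Y$, and put $\omega=\iota_\xi\Omega$. On $\cA$, locally over the base, $\Omega$ is the product of a form on $\PP^1$ with an invariant relative $2$-form. Hence its Lie derivative along $\xi$, which equals $d\omega$, vanishes. Finally, $\eta\wedge\omega=\eta(\xi)\,\Omega$ vanishes nowhere.
\end{proof}

\begin{proposition}\label{prop:pi1}
The threefold $Y$ is simply connected.
\end{proposition}
\begin{proof}
The morphism $\pi$ is proper and flat with geometrically integral fibers, and $\PP^1$ is simply connected. By \cite[Expos\'e X, Corollaire 1.4]{SGA1}, the map $\pi_1(Y_u)\to\pi_1(Y)$ is surjective for every $u$. In particular $\pi_1(Y)$ is abelian, and it suffices to show that it has no quotient of prime order.

Artin--Schreier theory and Proposition \ref{prop:cosymp} give $H^1(Y,\ZZ/p)=0$. For $\ell\neq p$ and each $u\in U(\FF_p)$, the group $H^1(Y,\ZZ/\ell)$ embeds Frobenius-equivariantly in $H^1(Y_u,\ZZ/\ell)$. If $\lambda$ were an eigenvalue of Frobenius on it, then $\lambda+p/\lambda$ would be a common root of the $R_u$ in $\overline{\FF}_\ell$. This is excluded by (F3).
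\end{proof}

\subsection{Cohomology}
By (F2), we can fix $\ell$ and a point $u_0\in U(\FF_p)$ such that $t_1(u_0)\neq0$ and $R_{u_0}$ has no root in $\QQ_\ell$.

\begin{lemma}\label{lem:monodromy}
The local system $\mathcal V$ is geometrically irreducible, and $H^0(U,\bigwedge^2\mathcal V)=\QQ_\ell(-1)$.
\end{lemma}
\begin{proof}
Let $H$ be the stalk of $\mathcal V$ at $u_0$, and let $G\subset\mathrm{Sp}(H)$ be the geometric monodromy group. It acts semisimply by \cite[Th\'eor\`eme 3.4.1]{Del}. It is topologically generated by inertia groups, since $\PP^1$ is simply connected. By Proposition \ref{prop:pencil} $(i)$ and the Picard--Lefschetz formula, these act non-trivially and through transvections.

Let $H'\subset H$ be a non-trivial irreducible subrepresentation. Some transvection $x\mapsto x+c\langle x,\delta\rangle\delta$ in $G$ acts non-trivially on $H'$. Then $\delta\in H'$ and $\langle H',\delta\rangle\neq0$. So $H'$ is non-degenerate, $H=H'\oplus H'^{\perp}$, and this transvection is trivial on $H'^{\perp}$.

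Suppose that $\dim H'=2$. The Frobenius at $u_0$ is a symplectic similitude normalizing $G$. The two summands are not isomorphic, so it either exchanges them or preserves them. In the first case $t_1(u_0)=0$. In the second case it has determinant $p$ on $H'$, and its trace on $H'$ is a root of $R_{u_0}$ in $\QQ_\ell$. Both are impossible, so $H'=H$.

A $G$-endomorphism of $H$ preserves the line spanned by $\delta$, so it is a scalar by Schur's lemma. The invariant bilinear forms on $H$ are therefore the multiples of the polarization.
\end{proof}

\begin{proposition}\label{prop:cohomology}
\leavevmode
\begin{enumerate}[$(i)$]
\item All slopes of $H^2_{\cris}(Y)$ equal $1$. If $d=2$, then $\rho(Y)=b_2(Y)=2$.
\item $H^3_{\cris}(Y)$ has a slope at most $1$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{lem:H2} and Propositions \ref{prop:Y} and \ref{prop:pi1}.

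For the rest we use the Frobenius-equivariant decomposition $R\pi_*\QQ_\ell=\bigoplus_i\bigwedge^i\mathcal V[-i]$ over $U$, given by multiplication by integers on the abelian scheme $Y_U$. As $U$ is affine,
\[
H^2(Y_U,\QQ_\ell)=H^0(U,{\textstyle\bigwedge^2}\mathcal V)\oplus H^1(U,\mathcal V).
\]
The part of weight two of $H^1(U,\mathcal V)$ is $H^1(\PP^1,j_*\mathcal V)$. The sheaf $j_*\mathcal V$ has no $H^0$ or $H^2$, by Lemma \ref{lem:monodromy}. It is tame, and its rank drops by one at each of the $12-2d$ zeros of $m$. So its $H^1$ has dimension $(12-2d)-8=4-2d$.

The kernel of $H^2(Y,\QQ_\ell)\to H^2(Y_U,\QQ_\ell)$ is spanned by the class of a fiber, because all fibers are irreducible. Hence $b_2(Y)\leq 6-2d$. On the other hand $\rho(Y)\geq2$, because of the fiber class and an ample class. This completes the proof of $(i)$.

The map $H^3_c(Y_U,\QQ_\ell)\to H^3(Y_U,\QQ_\ell)$ factors through $H^3(Y,\QQ_\ell)$. Hence
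\[
N=H^1(\PP^1,j_*{\textstyle\bigwedge^2}\mathcal V)=\operatorname{im}\Big(H^1_c(U,{\textstyle\bigwedge^2}\mathcal V)\to H^1(U,{\textstyle\bigwedge^2}\mathcal V)\Big)
\]
is a subquotient of $H^3(Y,\QQ_\ell)$. By Lemma \ref{lem:monodromy} and duality, the sheaf $j_*\bigwedge^2\mathcal V$ has $H^0=\QQ_\ell(-1)$ and $H^2=\QQ_\ell(-2)$. By the trace formula, the trace of Frobenius on $N$ is the integer
\[
p+p^2-\sum_{u\in\PP^1(\FF_p)}t_2(u).
\]
By (F4) it is not divisible by $p^2$. So some eigenvalue of Frobenius on $N$ has valuation at most $1$.
\end{proof}

\section{Three pencils}

It remains to exhibit admissible pencils satisfying (F1)--(F4). The equations below were found by requiring the Cartier operator to kill $\theta_0$ and to preserve the line spanned by $\theta_1$. The verification does not use this.

\subsection{Characteristic three}
Let $p=3$ and $d=0$. Put
\[
w=u^4-1,\qquad Q=z^2+(u^3+u^2-1)z-1,\qquad m=w^2(u^4-u^3+u)-1,
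\]
\begin{align*}
F&=Q^3+w^2\,(-uz^3+z^2+u^4-u^3+u)\\
 &=z^6+(u^6-u^5-u-1)z^3+w^2z^2+m .
\end{align*}
The degrees are as required.

At $u=\infty$ the sextic is $z^6+z^3+z^2+1$, which is separable. This gives (P1).

The derivative of $m$ is $w\,(u^2-u-1)^3$. We have $m\equiv-1$ modulo $w$, and $m\equiv-u$ modulo $u^2-u-1$. This gives (P2).

Finally,
\[
-uz^3+z^2+u^4-u^3+u\equiv Q\cdot(-uz+u^3-u-1)\pmod w .
\]
The discriminant of $Q$ is $2$ when $u^2=1$, and is $1+u$ when $u^2=-1$. This gives (P3).

\subsection{Characteristic five}
Let $p=5$ and $d=1$. Put
\[
v=u^3+2,\qquad w=u^5+3u^2,\qquad Q=(z+v)^2+2v,
\]
\[
m=v^3(v+2)^2-w^3=4u^9+3u^6+u^3+3,
\]
\begin{align*}
F&=Q^3-w^3(z+v+2)\\
 &=z^6+vz^5+vz^4-v^2z^3+v^2(v+2)z^2+mz+m(v+2).
\end{align*}
The coefficients have degrees $0,3,3,6,9,9,12$ in $u$. These are within the required bounds $1,3,5,\dots,13$.

At $u=2$ the sextic is $z^6+z+2$, which is separable. This gives (P1).

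The cubic $4x^3+3x^2+x+3$ has no root in $\FF_5$. So $m$, as a form of degree $10$, has nine simple finite zeros and a simple zero at $\infty$. It divides the forms $a_5$ and $a_6$. At the zeros of $w$ we have $v\in\{2,4\}$, so there $m\neq0$ and $Q$ is separable. This gives (P2) and (P3).

\subsection{Characteristic seven}
Let $p=7$ and $d=2$. For indeterminates $\alpha$ and $g$, put
\[
h=g^2+1,\qquad Q_0=z^2+\alpha z-\alpha^2+4g\alpha+h,
\]
\[
D=(\alpha+4g)^3+4\alpha+g,\qquad M=\alpha^2+2h^2 .
\]
Expanding in $\FF_7[\alpha,g,z]$ gives
\begin{equation}\label{eq:seven}
\begin{aligned}
F_0:={}&Q_0^3-2DQ_0\,(z+g-\alpha)+3D^2\\
={}&z^6+3\alpha z^5+(5g\alpha+3h)z^4+\big((g^2-2)\alpha-2gh\big)z^3\\
&+\big(4\alpha^2+(5g^3+2g)\alpha+h(g^2+3)\big)z^2+M\big((\alpha-g)z+g\alpha+g^2+4\big).
\end{aligned}
\end{equation}
Now set $\alpha=g^2+3g+5$. Then
\[
D=(g^2+g-1)(g-2)^4,\qquad M=3g^4+6g^3+2g^2+2g+6,\qquad \disc Q_0=5g^4+g^2+2 .
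\]
Finally set $g=u+3-u^{-1}$, so that $g^2+g-1=(u+u^{-1})^2$, and define
\[
F(u,z)=u^7F_0(z/u),\qquad w=(u^2+1)(u^2+u-1)^2,\qquad m=u^4M .
\]
Note that $D=w^2/u^6$. The coefficient of $z^{6-i}$ in $F_0$ has degree at most $i+1$ in $g$. Hence $a_i$ is a polynomial in $u$ of degree at most $2i+2$, and $a_0=u$.

At $u=\infty$ the sextic is
\[
3z^5+5z^4+z^3+5z^2+3z+3=3(z-2)^5+(z-2)+3,
\]
which has five simple finite roots. This gives (P1).

The Euclidean algorithm shows that $M$ is squarefree. Both $M$ and $\disc Q_0$ take the value $2$ at $g=2$. Modulo the irreducible polynomial $g^2+g-1$ they reduce to $3g+1$ and $5g+6$. So both are prime to $D$. The double cover $u\mapsto g$ is branched only over $g^2+g-1=0$. Hence $m$ is squarefree of degree $8$ and prime to $w$. The second expression in \eqref{eq:seven} now gives (P2), and the first gives (P3) with $Q=u^2Q_0(z/u)$.

\subsection{The rational fibers}\label{subsect:counts}
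Suppose that the curve \eqref{eq:pencil} over $u\in\PP^1(\FF_p)$ is smooth, with $N_r$ points over $\FF_{p^r}$. Then
\[
t_1=p+1-N_1,\qquad t_2=\tfrac12\big(t_1^2+N_2-p^2-1\big).
\]
The following table lists all these curves, up to affine changes of $z$ and rescalings of $y$ over $\FF_p$. Where two values of $u$ share a row, the upper sign belongs to the first.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c|c|c|c}
$p$&$u$&$y^2=$&$N_1$&$N_2$&$t_1$&$t_2$\\\hline
$3$&$0$&$-z^6+z^3-z^2+1$&$5$&$15$&$-1$&$3$\\
&$\infty$&$z^6+z^3+z^2+1$&$6$&$12$&$-2$&$3$\\\hline
$5$&$1$&$(z^2+1)^3+z+2$&$9$&$37$&$-3$&$10$\\
&$2$&$z^6+z+2$&$6$&$16$&$0$&$-5$\\
&$4$&$2(z^2+2)^3-(z+2)$&$4$&$32$&$2$&$5$\\\hline
$7$&$\infty,\,0$&$\pm(3z^5+5z^4+z^3+5z^2+3z+3)$&$8\mp5$&$53$&$\pm5$&$14$\\
&$1,\,6$&$\pm(z^6+6z^5+4z^4+3z^3+5z^2+6z+5)$&$8\pm2$&$46$&$\mp2$&$0$\\
&$3,\,2$&$\pm(z^6+6z^5+2z^4+z^3+3z^2+5z)$&$8\mp1$&$63$&$\pm1$&$7$\\
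&$5,\,4$&$\pm(z^6+2z^5+6z^4+5z^3+2z^2+z+6)$&$8$&$78$&$0$&$14$
\end{tabular}
\end{center}

Five fibers remain. Four lie over zeros of $w$. There $Y_u$ is $E_1\times E_2$ if the roots of $Q$ are rational, and is the Weil restriction of $E_1$ from $\FF_{p^2}$ otherwise, with $E_i$ as in \eqref{eq:elliptic}.

\begin{itemize}
\item $p=3$, $u=\pm1$. The roots of $Q$ generate $\FF_9$, and $r=Q'(z_1)$ satisfies $r^2=-1$. After rescaling $x$, the curve $E_1$ is $y^2=x^3+(1\pm r)x+c$ for some $c\in\FF_9$. Since $-(1\pm r)$ is not a square, the right side permutes $\FF_9$. So $E_1$ has $10$ points, the Weil polynomial of $Y_u$ is $T^4+9$, and $t_1=t_2=0$.

\item $p=5$, $u=0$. The roots of $Q$ are rational and both $E_i$ have $j$-invariant $0$. The Weil polynomial is $(T^2+5)^2$, so $t_1=0$ and $t_2=10$.

\item $p=5$, $u=3$. The roots of $Q$ generate $\FF_{25}$, and $E_1$ is $y^2=x^3-2-\sqrt2$, which has $31$ points. The Weil polynomial is $T^4+5T^2+25$, so $t_1=0$ and $t_2=5$.

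\item $p=5$, $u=\infty$. The curve is $y^2=z^2(z^3+1)$. It has a split node, and its normalization $E$ has $6$ points. The inertia invariants of $\bigwedge^2\mathcal V$ have graded pieces $H^1(E,\QQ_\ell)$ and $\QQ_\ell(-1)^{\oplus2}$. So $t_2=10$.
\end{itemize}

\subsection{Proof of Theorem \ref{main2}}
We check (F1)--(F4) from \S\,\ref{subsect:counts}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$p$&supersingular fiber&fiber for (F2)&a second fiber&$\sum_u t_2(u)$\\\hline
$3$&$u=1$&$R_0=x^2+x-3$&$R_\infty=x^2+2x-3$&$6$\\
$5$&$u=0$&$R_4=x^2-2x-5$&$R_0=x^2$&$35$\\
$7$&$u=4$&$R_3=x^2-x-7$&$R_4=x^2$&$70$
\end{tabular}
\end{center}

The second column gives (F1). The polynomials in the third column have discriminants $13$, $24$ and $29$, and these fibers satisfy (F2). In each row, a common root of the two polynomials in $\overline{\FF}_\ell$ must be $0$, which forces $\ell=p$. This is (F3). The last column gives (F4), since $6\not\equiv3\pmod 9$, $35\not\equiv5\pmod{25}$ and $70\not\equiv7\pmod{49}$.

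The theorem now follows from Propositions \ref{prop:Y}, \ref{prop:cosymp}, \ref{prop:pi1} and \ref{prop:cohomology}. \qed

\subsection{Proof of Theorem \ref{main1}}
Let $Y$ be as in Theorem \ref{main2}. Let $S$ be a K3 surface over $k$ of Picard number $22$, for instance the Kummer surface of the square of a supersingular elliptic curve. Put
\[
X=Y\times Y\times S^{n-3}.
\]
By Lemma \ref{lem:product}, $X$ is symplectic. All factors have $b_1=0$, so in $\ell$-adic cohomology
\[
H^2(X)=H^2(Y)^{\oplus2}\oplus H^2(S)^{\oplus(n-3)},\qquad H^3(X)=H^3(Y)^{\oplus2}.
\]
This proves $(i)$ and the first assertion of $(ii)$. If $X$ were fully Shioda supersingular, or had a supersingular abelian motive, then all slopes of $H^3_{\cris}(X)$ would equal $3/2$; see \cite[\S\S\,2.2 and 2.4]{FL}. This completes $(ii)$, and $(iii)$ follows from Lemma \ref{lem:cycles}.

For $(iv)$, consider the form $x\mapsto\int_Xx^{2n}$ on $H^2(X,\overline{\QQ}_\ell)$. A smooth projective lift has the same form. In characteristic zero, a symplectic variety is a product of irreducible ones \cite{Bea}. By Fujiki's relation \cite{Fuj}, its form is then a product of quadratic forms of rank at least three, so all its irreducible factors have degree two. But the form of $X$ is divisible by the non-zero cubic form $x\mapsto\int_Yx^3$ of the first factor, and a cubic has an irreducible factor of odd degree. \qed

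\subsection{A remark on the remaining conjectures}
A slope strictly less than $1$ in $H^3_{\cris}(Y)$ would rule out rational chain connectedness. Proposition \ref{prop:cohomology} only gives a slope at most $1$, so the geometry of $Y$ is not decided by our argument.

\begin{question}
Are the threefolds of Theorem \ref{main2} unirational?
\end{question}

A negative answer would disprove the unirationality conjecture. A positive answer would give unirational symplectic varieties that are not fully Artin supersingular. We also do not know whether Theorem \ref{main1} holds for any $p\geq11$.

\end{document}
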